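# Checking Finite Edit Distance to Visibly Pushdown and Deterministic Context-Free Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edit distance from a language $L$ to a language $V$ is the least $k$ such that every word of $L$ can be turned into a word of $V$ by at most $k$ edits. Its finiteness is known to be decidable when $L$ is context-free and $V$ is regular. We study specifications $V$ that use a stack. We show that finiteness is EXPSPACE-complete for visibly pushdown automata, and coNEXPTIME-complete if the automaton for $V$ is deterministic. The distance itself is computable, also from an arbitrary context-free language to a well-matched visibly pushdown language such as a Dyck language. The obstacle is that one edit can change the partners of unboundedly many brackets. Our proof has two ingredients. First, we construct for each nonterminal a pump that tests all shifts of the bracket matching at once. Second, we bound the shifts that an algorithm has to try. Finally, we show that finiteness is undecidable for regular $L$ and deterministic context-free $V$, which proves a conjecture of Chatterjee, Henzinger, Ibsen-Jensen and Otop.

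## 1 Introduction

An implementation that violates its specification may still be almost correct. A generator of structured documents, for instance, may misplace a header and get everything else right. One way to make this precise is to count corrections. For a *source* language $L$ and a *target* language $V$, let $\mathrm{ed}(L,V)$ be the supremum, over $w\in L$, of the number of edits needed to move $w$ into $V$. Inclusion is the case $\mathrm{ed}(L,V)=0$. The *finite edit distance* problem, also called *bounded repair*, asks whether $\mathrm{ed}(L,V)<\infty$.

Regular targets are well understood. For regular sources, the problem is coNP-complete if the target is a DFA and PSPACE-complete if it is an NFA [4]. Chatterjee, Henzinger, Ibsen-Jensen and Otop [6] extended decidability to pushdown sources. For pushdown targets they proved undecidability in all cases but one: a regular source and a deterministic target. They conjectured that this case is undecidable too.

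The natural candidates for a positive result are visibly pushdown languages [2], which model well-bracketed documents and the calls and returns of programs. For them, one can test whether $\mathrm{ed}(L,V)\le k$ for a given $k$ [7, 13]. This only semi-decides finiteness, and to our knowledge decidability was not known.

We settle both questions. For visibly pushdown automata, the problem is EXPSPACE-complete, and it is coNEXPTIME-complete for deterministic targets. For deterministic pushdown targets, the conjecture holds.

A small example shows the difficulty. Let $a,b$ be opening brackets and $\bar a,\bar b$ closing brackets, and put
$$L=\{(ab)^n(\bar b\bar a)^n\mid n\ge1\}.$$
Let $V$ consist of the well-bracketed words in which each $a$ is matched with a $\bar b$, and each $b$ with an $\bar a$. Every matched pair in a word of $L$ violates $V$. Yet two edits suffice: delete the last $b$ and the last $\bar a$. All remaining brackets then change partners. We say that the repair introduces a *lag* between the two sides.

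For regular targets, one chooses a loop of the source that exhibits all its behaviours, and repeats it often. A repair with few edits leaves many copies intact, so some strongly connected component of the target can imitate every loop of the source. This argument fails here. The repair may choose its lag after seeing the loop, and different lags expose different behaviours.

**Universal Pumps.** Our first construction handles all lags at once. We view the pumps of a nonterminal as words with two tracks, one for opening and one for closing brackets. Suppose that a component of the target rejects some pump for each lag. We build one periodic word that it rejects for every lag. Small lags get individual witnesses. For large lags, we place copies of a fixed word at all relevant distances from each other. It follows that an infinite distance is always witnessed by a simple pumping family.

**Bounding the Lag.** Under a large lag, the two tracks behave independently. We deduce that exponential lags suffice, and that polynomial lags suffice for deterministic targets. Exponential lags are also needed: they let the target compare successive configurations of a Turing machine with exponential space.

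**Related Work.** Bourhis, Puppis, Riveros and Staworko [5] characterized bounded repair for regular tree languages and proved it coNEXPTIME-complete. Their edits act on tree nodes, so surviving brackets keep their partners, and the example above needs linearly many such edits. Our covering condition is in the spirit of their characterization and of those in [4, 6]. Our treatment of pumps that do not nest is the argument of [4].

Inclusion of context-free languages in regular hedge languages is decidable [15]. We use the tame-pumping condition of Baumann, Ganardi, Majumdar, Thinniyam and Zetzsche [3] and their bound on dips. Shifts also occur, in the form of conjugacy, in work on the edit distance of finite transducers [1]. Normalized distances between languages are studied in [9].

We determine the complexity only for visibly pushdown sources. For arbitrary context-free sources we prove computability and leave the complexity open.

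## 2 Language-Theoretic Preliminaries

**General Definitions.** An *edit* inserts, deletes or substitutes one letter, and $\mathrm{ed}(u,v)$ is the least number of edits turning $u$ into $v$. Put $\mathrm{ed}(w,V)=\min_{v\in V}\mathrm{ed}(w,v)$ and $\mathrm{ed}(L,V)=\sup_{w\in L}\mathrm{ed}(w,V)$. We assume that $L$ and $V$ are nonempty, as the other cases are trivial.

If $\mathrm{ed}(w,w')\le k$, we fix an alignment with at most $k$ edits. A factor of $w$ is *intact* if no edit falls inside it. Intact factors reappear in $w'$ in the same order, and the parts of $w$ and $w'$ between two of them are at distance at most $k$. A *family* is a sequence of words
$$w_n=z_0y_1^nz_1\cdots y_m^nz_m\qquad(n\ge1).$$

The alphabet $\Sigma$ is partitioned into *calls*, *returns* and *internal letters*. Let $\mathrm{offset}(w)$ be the number of calls in $w$ minus the number of returns. Define
$$\mathrm{dip}(w)=\max\{-\mathrm{offset}(u)\mid u\text{ a prefix of }w\},\qquad \mathrm{pend}(w)=\max\{\mathrm{offset}(v)\mid v\text{ a suffix of }w\}.$$
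Then $\mathrm{pend}=\mathrm{dip}+\mathrm{offset}$, and one edit changes each of these three numbers by at most 2. A word is *well-matched* if its dip and offset are zero. A language is well-matched if all its words are.

**Context-Free Languages.** We assume that every nonterminal of a grammar occurs in a derivation of a terminal word from the start symbol. A *pump* of a nonterminal $A$ is a pair $(u,v)$ of terminal words with $A\Rightarrow^*uAv$. The pumps of $A$ form a monoid under $(u,v)(u',v')=(uu',v'v)$.

A *skeleton* is a derivation tree from the start symbol in which no nonterminal repeats along a path. Each inner node has two *slots*, one just before and one just after the yield of its subtree. Slots are ordered by a left-to-right traversal. Inserting a pump $(u,v)$ at a node fills its slots with $u$ and $v$.

Every generated word arises from a skeleton by inserting one pump at each inner node (cf. [8]). Indeed, at a root labelled $A$, cut off the pump leading to a lowest occurrence of $A$. Then continue in the subtrees below that occurrence, which do not contain $A$.

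**Visibly Pushdown Automata.** A *visibly pushdown automaton* (VPA) pushes one symbol on a call and leaves the stack alone on an internal letter. On a return it pops one symbol, or observes that the stack is empty. It accepts by final state. Inclusion between VPAs is decidable [2].

For well-matched $w$, write $p\xrightarrow{w}q$ if $w$ leads from state $p$ to state $q$. A *context* is a pair $(x,y)$ such that $xy$ is well-matched. Write $(p,q)\xrightarrow{(x,y)}(p',q')$ if, for some stack word $\gamma$, there are runs from $(p,\varepsilon)$ to $(p',\gamma)$ on $x$ and from $(q',\gamma)$ to $(q,\varepsilon)$ on $y$.

Runs admit two kinds of insertion. A loop $p\xrightarrow{z}p$ can be inserted wherever the state is $p$. A loop $(p,q)\xrightarrow{(x,y)}(p,q)$ can be inserted around any well-matched factor that is entered in $p$ and left in $q$.

## 3 The Finite Edit Distance Problem

We prove the following three results.

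**Theorem 3.1 (Main Theorem).** *Given VPAs $\mathcal A,\mathcal B$ over the same partitioned alphabet, deciding whether $\mathrm{ed}(L(\mathcal A),L(\mathcal B))<\infty$ is EXPSPACE-complete. If $\mathcal B$ is deterministic, it is coNEXPTIME-complete. Both lower bounds hold for deterministic $\mathcal A$.*

**Theorem 3.2.** *Let $V$ be given by a VPA. Suppose that $L$ is given by a VPA over the same partitioned alphabet, or that $L$ is given by a context-free grammar and $V$ is well-matched. Then $\mathrm{ed}(L,V)\in\mathbb N\cup\{\infty\}$ is computable. If it is infinite, then $L$ contains a family with $\mathrm{ed}(w_n,V)=\Omega(n)$.*

**Theorem 3.3.** *It is undecidable whether $\mathrm{ed}(L,V)<\infty$, for $L$ given by a DFA and $V$ by a deterministic pushdown automaton. This holds for automata without $\varepsilon$-moves that accept by final state and empty stack, which is the model of [6].*

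Unmatched letters are easily removed. Take a new call $\langle$ and a new return $\rangle$, and put $\hat w=\langle^{\mathrm{dip}(w)}\,w\,\rangle^{\mathrm{pend}(w)}$. This word is well-matched. Write $\hat L=\{\hat w\mid w\in L\}$.

**Lemma 3.4.** *We have $\mathrm{ed}(w,v)\le\mathrm{ed}(\hat w,\hat v)\le5\,\mathrm{ed}(w,v)$. A VPA for $L$ can be turned into one for $\hat L$ in polynomial time, preserving determinism.*

The proof is in Appendix A. In Sections 4, 5 and 7, we therefore fix a VPA $\mathcal B$ with state set $Q$ whose language $V$ is well-matched.

## 4 Checking Finite Edit Distance for Context-Free Languages

Let $L$ be generated by a grammar $\mathcal G$. Following [3], we call $\mathcal G$ *tame* if every pump $(u,v)$ satisfies $\mathrm{offset}(u)=-\mathrm{offset}(v)\ge0$. The next lemma is essentially [3, Lemma 5.2], and we prove it in Appendix B.

**Lemma 4.1.** *Tameness is decidable. If $\mathcal G$ is not tame, then $L$ contains a family with $\mathrm{ed}(w_n,V)=\Omega(n)$. If it is tame, there is a $D$ such that $|\mathrm{offset}(w)|\le D$ and $\mathrm{dip}(w)\le D$ for every word $w$ derived from any nonterminal.*

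Assume now that $\mathcal G$ is tame. If $(u,v)$ is a pump of $A$ and $A$ derives $z$, then $A$ derives $uzv$. Hence $\mathrm{dip}(u)$ and $\mathrm{pend}(v)$ are at most $2D$. Let $E$ be their maximum over all pumps. A nonterminal is *flat* if all its pumps have $\mathrm{offset}(u)=0$, and *rising* otherwise.

### 4.1 Good states and good pairs

We first identify the places where $\mathcal B$ can imitate all pumps of a nonterminal.

**Flat nonterminals.** The left parts of the pumps of a flat nonterminal form a monoid, and so do the right parts. Let $U$ be one of these two monoids. Its words have offset zero and bounded dip. Fix $u_0\in U$ of maximal dip, and write $u_0=ab$ with $\mathrm{offset}(a)=-\mathrm{dip}(u_0)$. Then $bua$ is well-matched for every $u\in U$.

Write $p\sim p'$ if each of these states leads to the other by a well-matched word. A state $p$ is *good for $U$* if for every $u\in U$ there are $p_1,p_2\sim p$ with $p_1\xrightarrow{bua}p_2$.

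**Rising nonterminals.** A *left block* is a call followed by a well-matched word. A *right block* is a well-matched word followed by a return. A *rung* is a pair $(\ell,\rho)$ of a left and a right block, and a *ladder* is a word of rungs. For $\sigma=(\ell_1,\rho_1)\cdots(\ell_h,\rho_h)$, put
$$|\sigma|=h,\qquad\mathrm{left}(\sigma)=\ell_1\cdots\ell_h,\qquad\mathrm{right}(\sigma)=\rho_h\cdots\rho_1 .$$
For a *lag* $t\in\mathbb Z$, the ladder $\mathrm{sh}_t(\sigma)$ consists of the rungs $(\ell_i,\rho_{i+t})$, for all $i$ for which both blocks exist. If $\sigma$ is a factor of $\sigma'$, then $\mathrm{sh}_t(\sigma)$ is a factor of $\mathrm{sh}_t(\sigma')$.

The *rung graph* of a VPA has the pairs of states as vertices. Its edges are $(p,q)\xrightarrow{(\ell,\rho)}(p',q')$, for rungs $(\ell,\rho)$. A *component* is a strongly connected component. For a component $C$ of the rung graph of $\mathcal B$, let $F(C)$ be the set of labels of paths inside $C$. This set is closed under factors.

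Let $A$ be rising. Fix a pump $\pi_0=(u_0,v_0)$ of $A$ with $\mathrm{offset}(u_0)>E$. Write $u_0=ab$ and $v_0=b'a'$, where $a$ is the longest prefix and $a'$ the longest suffix of offset zero.

Let $\pi=(u,v)$ be any pump of $A$. By the choice of $\pi_0$, all nonempty prefixes of $bua$ have positive offset. So $bua$ factorizes uniquely into $\mathrm{offset}(u_0u)$ left blocks, one for each unmatched call. Symmetrically, $a'vb'$ factorizes uniquely into the same number of right blocks. Thus there is a unique ladder $\sigma(\pi)$ with
$$\mathrm{left}(\sigma(\pi))=bua,\qquad\mathrm{right}(\sigma(\pi))=a'vb'.$$
Let $S_A$ be the set of these ladders. It is closed under concatenation, because $\sigma(\pi)\sigma(\pi')=\sigma(\pi\pi_0\pi')$.

**Definition 4.2.** A lag $t$ is *good* for $A$ and a component $C$ if $\mathrm{sh}_t(\sigma)\in F(C)$ for all $\sigma\in S_A$. A pair of states is *good for $A$* if its component has a good lag.

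What follows holds for any choice of the elements $u_0$ and $\pi_0$ above.

**Lemma 4.3.** *There is a constant $K$ with the following properties.*

1. *If $p$ is good for $U$ and $u\in U$, there is a loop $p\xrightarrow{z}p$ such that $u$ is a factor of $z$ and $|z|\le|u|+K$.*
2. *If $(p,q)$ is good for $A$ and $(u,v)$ is a pump of $A$, there is a loop $(p,q)\xrightarrow{(x,y)}(p,q)$ such that $u$ is a factor of $x$, $v$ is a factor of $y$, and $|xy|\le|uv|+K$.*

*Proof.* Fix a connecting word for any two equivalent states, and a connecting path for any two vertices in the same component. Part 1 is then immediate.

For part 2, fix a good lag $t$ and some $\eta\in S_A$ with $|\eta|\ge|t|$. The ladder $\mathrm{sh}_t(\eta\,\sigma(u,v)\,\eta)$ labels a path in the component of $(p,q)$. The shift discards only blocks of the two copies of $\eta$. So the left word of this ladder contains $u$, its right word contains $v$, and the number of other letters is bounded. Close the path to a loop at $(p,q)$ using the fixed connecting paths. ∎

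Our core technical result is a converse: there are pumps whose powers force a run through a good state or pair. Runs in the next statement may start in any configuration.

**Theorem 4.4 (Universal pumps).**

1. *Each monoid $U$ as above contains a word $u^*$ such that every run on $(u^*)^{|Q|+1}$ visits a state that is good for $U$.*
2. *For each rising $A$ there is a $\sigma^*\in S_A$ such that for every $K$ there is an $N$ with the following property. Consider a run on*
$$\mathrm{left}(\sigma^*)^N\;\beta\;\mathrm{right}(\sigma^*)^N,\qquad|\mathrm{offset}(\beta)|\le K,\quad\mathrm{dip}(\beta)\le K.$$
*Then some well-matched factor begins in $\mathrm{left}(\sigma^*)^N$ and ends in $\mathrm{right}(\sigma^*)^N$, and the states at its ends form a good pair for $A$.*

We prove Theorem 4.4 in Section 7.

### 4.2 Covering the skeletons

A skeleton is *covered* if there is an accepting run of $\mathcal B$ and an assignment of positions of this run to the slots, weakly increasing in the slot order, such that:

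- at a flat node, the states at the two positions are good for its left and right monoid, respectively;
- at a rising node, the two positions delimit a well-matched factor, and their states form a good pair for its nonterminal.

**Theorem 4.5.** *For tame $\mathcal G$, the following are equivalent.*

1. *$\mathrm{ed}(L,V)<\infty$.*
2. *$\mathrm{ed}(w_n,V)$ is bounded for every family in $L$.*
3. *Every skeleton is covered.*

*Proof.* Clearly (1) implies (2).

*(3) implies (1).* Fix a covering run for each of the finitely many skeletons. Let $w\in L$ be obtained by inserting pumps into a skeleton. Insert the corresponding loops from Lemma 4.3 into the covering run, following the slot order where positions coincide. The factors belonging to rising nodes are nested or disjoint. So each insertion keeps them well-matched, and it preserves the states at all assigned positions.

We obtain a word $w'\in V$. Both $w$ and $w'$ contain the slot contents as disjoint factors, in the same order. Both have a bounded number of other letters. Hence $\mathrm{ed}(w,w')$ is bounded.

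*(2) implies (3).* Given a skeleton, define a family $w_n$ in $L$ by inserting the following pumps.

- At a flat node, take the words $u^*$ and $v^*$ that Theorem 4.4(1) provides for its two monoids. Choose a pump $\pi_1$ with left part $u^*$ and a pump $\pi_2$ with right part $v^*$. Insert $\pi_1^n\pi_2^n$. The two slots then contain $(u^*)^n$ and $(v^*)^n$.
- At a rising node, take $\sigma^*=\sigma(\pi^*)$ from Theorem 4.4(2), and insert
$$(\pi_0\pi^*)^n\pi_0=\big(a\,\mathrm{left}(\sigma^*)^n\,b,\ \ b'\,\mathrm{right}(\sigma^*)^n\,a'\big).$$

By (2), there is a $k$ with $\mathrm{ed}(w_n,V)\le k$ for all $n$. Take $N\ge|Q|+1$ large enough for Theorem 4.4(2) with $K=D+2k$ at all rising nodes. Let $n=(k+1)(N+1)$. Choose $w'\in V$ within distance $k$ of $w_n$, and an accepting run on $w'$.

In a slot of a flat node, $N$ consecutive copies of $u^*$ (or $v^*$) form an intact factor. The run visits a good state there, and we assign that position to the slot.

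At a rising node labelled $A$, number the copies of $\mathrm{left}(\sigma^*)$ from the left and those of $\mathrm{right}(\sigma^*)$ from the right. Charge each edit among these copies to one number. Some $N$ consecutive numbers are not charged, which gives intact factors $\mathrm{left}(\sigma^*)^N$ and $\mathrm{right}(\sigma^*)^N$.

The word between them in $w_n$ is $\beta_0=\mathrm{left}(\sigma^*)^j\,b\,z\,b'\,\mathrm{right}(\sigma^*)^j$ for some $j\ge0$ and some $z$ derived from $A$. So $A$ derives $a\beta_0a'$. As $a$ and $a'$ have offset zero, both $|\mathrm{offset}(\beta_0)|$ and $\mathrm{dip}(\beta_0)$ are at most $D$. For the corresponding factor $\beta$ of $w'$, they are at most $D+2k$. Theorem 4.4(2) now supplies the two positions.

Each chosen position lies in an intact part of its own slot, so the positions are correctly ordered. ∎

### 4.3 The algorithm

We need two effectiveness statements, both proved in Appendix B.

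**Lemma 4.6.** *Given a family $w_n$ and a nonempty context-free language $L'$, the function $n\mapsto\mathrm{ed}(w_n,L')$ is effectively definable in Presburger arithmetic. If it is unbounded, it is $\Omega(n)$.*

**Lemma 4.7.** *Given $k$, a VPA for $V$, and a tame grammar or a VPA for $L$, one can decide whether $\mathrm{ed}(L,V)\le k$. Here $V$ need not be well-matched.*

*Proof of Theorem 3.2.* Let $V$ be well-matched. If $\mathcal G$ is not tame, return $\infty$. Otherwise, run two searches in parallel:

1. Test $\mathrm{ed}(L,V)\le k$ for $k=0,1,\dots$, and return the first $k$ that succeeds.
2. Enumerate all families. Return $\infty$ on finding one for which $\mathrm{ed}(w_n,L)$ is always zero and $\mathrm{ed}(w_n,V)$ is unbounded.

The tests are effective by Lemmas 4.6 and 4.7. By Theorem 4.5, exactly one search terminates. Lemmas 4.1 and 4.6 give the linear growth.

For two arbitrary VPAs, apply this procedure to $\hat L$ and $\hat V$. If the distance is finite, compute $\mathrm{ed}(L,V)$ by Lemma 4.7. Otherwise, erase $\langle$ and $\rangle$ from the witnessing family and use Lemma 3.4. ∎

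## 5 Checking Finite Edit Distance for Visibly Pushdown Automata

We now prove the upper bounds of Theorem 3.1. By Lemma 3.4, we may assume that $L=L(\mathcal A)$ is well-matched as well.

We use the usual grammar for $\mathcal A$, in which $X_{s,s'}$ generates the well-matched words leading from $s$ to $s'$. Its rules are:

- $X_{s,s}\to\varepsilon$ and $X_{s,s''}\to X_{s,s'}X_{s',s''}$;
- $X_{s,s'}\to a$ for each internal transition from $s$ to $s'$ on $a$;
- $X_{s,s'}\to cX_{s_1,s_1'}r$ for transitions from $s$ to $s_1$ on $c$ and from $s_1'$ to $s'$ on $r$ that push and pop the same symbol.

We add a start symbol and remove useless nonterminals. The pumps of $X_{s,s'}$ are exactly the contexts labelling loops at $(s,s')$ in $\mathcal A$. So the grammar is tame, with $E=0$.

### 5.1 Bounding the lag

Let $A=X_{s,s'}$ be rising. Choose a vertex $e=(s_1,s_1')$ such that $s\xrightarrow{a}s_1$ and $s_1'\xrightarrow{a'}s'$ for some well-matched $a,a'$, and such that a nonempty path leads from $e$ to $(s,s')$ in the rung graph of $\mathcal A$. Let $b,b'$ be the left and right words of its label, and take $\pi_0=(ab,b'a')$. Such an $e$ exists exactly when $A$ is rising, and it can be found in polynomial time. Let $H$ be the component of $e$.

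The factors of ladders in $S_A$ are exactly the labels of paths in $H$. Indeed, each $\sigma(\pi)$ labels a cycle at $e$. Conversely, each path in $H$ extends to a cycle at $e$, say with label $\sigma$. Then $\pi=(a\,\mathrm{left}(\sigma)\,b,\ b'\,\mathrm{right}(\sigma)\,a')$ is a pump, and $\sigma$ is a factor of $\sigma(\pi)$. Thus $t$ is good for $C$ if and only if $\mathrm{sh}_t$ maps all path labels of $H$ into $F(C)$.

If $\mathcal B$ is deterministic, we make its transitions total by adding a sink.

**Lemma 5.1.** *Let $J$ be a strongly connected graph with $n$ vertices, whose edges are labelled by rungs. If some path label of $J$ is outside $F(C)$, then there is one of length at most $n2^{|Q|^2}$. If $\mathcal B$ is deterministic, there is one of length at most $2n|Q|^4$.*

*Proof.* The first bound follows from the subset construction for $C$.

Let $\mathcal B$ be deterministic. On an edge $(p,q)\xrightarrow{(\ell,\rho)}(p',q')$, the state $p'$ and the pushed symbol are determined by $p$ and $\ell$. The state $q$ is determined by this symbol, $q'$ and $\rho$. Form the graph $J'=J\times Q$, whose second coordinate follows the states $p$. Each path of $J$ has a unique lift to $J'$ for each initial $p$.

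Given a path in $J'$ and a state $q'$ at its end, the states $q$ are determined backwards along the path. Say that $q'$ *fails* if one of the resulting pairs $(p,q)$ lies outside $C$. Call the path *fatal* if every $q'$ fails. A path with a fatal subpath is fatal. A label of a path of $J$ is outside $F(C)$ exactly when all lifts of that path are fatal.

Consider a bottom strongly connected component of $J'$. It projects onto $J$, so it contains a lift of every path of $J$, and hence a fatal path. Therefore, for each of its vertices and each state, it contains a path ending in that vertex on which the state fails. A shortest such path has length at most $n|Q|^2$.

Start with an empty path in this component. As long as some backward run has not failed, prepend a short path on which its current state fails. After at most $|Q|$ steps we have a fatal path, of length at most $n|Q|^3$.

Every vertex of $J'$ reaches the start of such a path within $n|Q|$ steps. Finally, treat the $|Q|$ initial states one after another, each time extending the path in $J$ so that the corresponding lift becomes fatal. ∎

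**Lemma 5.2.** *If $C$ has a good lag, then it has one whose absolute value is at most exponential in $|\mathcal A|+|\mathcal B|$. If $\mathcal B$ is deterministic, a polynomial bound holds.*

*Proof.* Let $H$ have $n$ vertices and period $g\le n$. There is a map $\varphi$ from its vertices to $\mathbb Z/g\mathbb Z$ that increases by one along each edge. We use the following standard consequence of the bound on the index of a Boolean matrix [14]: there are paths from $x$ to $y$ of every length that is at least $n^2$ and congruent to $\varphi(y)-\varphi(x)$.

For $0\le j<g$, define a graph $H_j$ on the pairs $(x,x')$ with $\varphi(x')-\varphi(x)=j$. Two edges $x\xrightarrow{(\ell,\rho)}y$ and $x'\xrightarrow{(\ell',\rho')}y'$ of $H$ give an edge from $(x,x')$ to $(y,y')$ labelled $(\ell,\rho')$. By the stated fact, $H_j$ is strongly connected.

If all path labels of $H_j$ lie in $F(C)$, then $j$ is a good lag. Otherwise, Lemma 5.1 gives a path in $H_j$ whose label is outside $F(C)$ and whose length $m$ is at most exponential, or polynomial, respectively. This path consists of two paths in $H$.

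Let $t\equiv j\pmod g$ with $|t|\ge m+n^2$. Join the two paths by a path of length $|t|-m$, putting the first one first if $t>0$ and last if $t<0$. The image under $\mathrm{sh}_t$ of the resulting label contains the forbidden label as a factor. So $t$ is not good. ∎

### 5.2 The algorithm

**Step I: Summaries.** For well-matched $w$, let $[w]=\{(p,q)\mid p\xrightarrow{w}q\text{ in }\mathcal B\}$. By saturation, compute in exponential time all triples $(s,s',[w])$ with $s\xrightarrow{w}s'$ in $\mathcal A$. For flat $X_{s,s'}$, the two monoids consist of the well-matched loops at $s$ and at $s'$, and we may take $u_0=\varepsilon$. So the triples determine the good states.

**Step II: Good pairs.** The *type* of a block is the set of triples (start state, pushed or popped symbol, end state) of runs of $\mathcal B$ on it. Types have polynomial size, and membership in $F(C)$ depends only on the types of the blocks. From Step I we compute $H$ with its labels replaced by types.

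To refute a lag $t$, guess a path in $H$. Store only its current vertex, its last $|t|$ labels, and the subset of $C$ reached on the shifted label so far, starting from all of $C$. The lag is refuted when this subset becomes empty. This takes $|t|+1$ times polynomial space. By Lemma 5.2, all good pairs can be computed in exponential space, and in exponential time if $\mathcal B$ is deterministic.

**Step III: Covering.** Extend $\mathcal B$ by new letters $A^{\mathsf L},A^{\mathsf R}$ for each nonterminal $A$.

- If $A$ is flat, these letters are internal. They label self-loops at the states good for the left and right monoid, respectively.
- If $A$ is rising, $A^{\mathsf L}$ is a call and $A^{\mathsf R}$ is a return. For each good pair $(p,q)$, add a self-loop at $p$ that reads $A^{\mathsf L}$ and pushes a new symbol $(A,p,q)$. Also add a self-loop at $q$ that reads $A^{\mathsf R}$ and pops this symbol.

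Erase the letters of $\Sigma$ from the language of this automaton. The result is a context-free language with a grammar of polynomial size. By construction, a skeleton is covered exactly when the word listing its slots belongs to this language. Skeletons have at most exponential size, so the test takes exponential time.

By Theorem 4.5, it remains to check all skeletons, which takes exponential space. If $\mathcal B$ is deterministic, Steps I and II take exponential time, and we can guess an uncovered skeleton. Infinite distance is then in NEXPTIME. This proves the upper bounds of Theorem 3.1.

## 6 Proving Hardness and Undecidability

### 6.1 Nondeterministic visibly pushdown targets

Fix a deterministic one-tape Turing machine that accepts an EXPSPACE-complete language and uses at most $2^n$ cells on inputs of length $n$. Given an input of length $n$, let
$$\kappa=\mathrm{bin}(0)\,{:}\,\mathrm{bin}(1)\,{:}\cdots\mathrm{bin}(2^n-1)\,{:}$$
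list all $n$-bit numbers, and put $T=|\kappa|+1$.

Encode a configuration as $\#$ followed by $T-1$ cells, with the state attached to the scanned cell. Let $\Delta$ be the alphabet of these encodings, chosen disjoint from $\{\vdash,0,1,{:}\}$, and let $\Lambda$ be the union of the two alphabets. Let $z_1z_2\cdots$ be the concatenation of the successive configurations, with a halting configuration repeated forever. There is a fixed function $f\colon\Lambda^3\to\Delta$ with $f(\cdot,\#,\cdot)=\#$ such that $z_{i+T}=f(z_{i-1},z_i,z_{i+1})$ for all $i\ge1$, where $z_0$ is arbitrary.

A two-track word $(x_0,y_0)\cdots(x_m,y_m)$ over $\Lambda\times\Lambda$ is *bad* if $x_0\cdots x_m\in{\vdash}\kappa\#\Delta^*$ and one of the following holds:

- **(B1)** $y_0\ne\#$;
- **(B2)** $y_0\cdots y_{T-1}$ is the initial configuration, $y_i=f(x_{i-1},x_i,x_{i+1})$ for $T\le i<m$, and $y_{m-1}$ carries the accepting state.

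The words without a bad factor are accepted by an NFA of polynomial size. To see this, split the input before each $\vdash$ on the first track. A bad factor is a prefix of one of the pieces. For each piece, the NFA has two options. It can verify that the first track does not begin with ${\vdash}\kappa\#$, by guessing a format or counting error in the standard way [12]. Or it can locate position $T$ as the first $\#$ on the first track, and check deterministically that no prefix satisfies (B1) or (B2).

Take a call $c_a$ and a return $r_a$ for each $a\in\Lambda$. For $x,y\in\Lambda^m$, put $\langle x,y\rangle=c_{x_1}\cdots c_{x_m}r_{y_m}\cdots r_{y_1}$. Define
$$L=\{\langle x,x\rangle\mid x\in\Lambda^*\},\qquad V=\{\langle x,y\rangle\mid(x,y)\text{ has no bad factor}\}.$$
The language $L$ has a fixed deterministic VPA. A VPA for $V$ simulates the NFA during the calls, guessing and pushing the letters of $y$. It verifies them during the returns.

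*Suppose that the machine rejects.* Given $x$, pad it on the right with $T$ arbitrary letters, and let $y_i=x_{i+T}$. Then (B1) never holds. In a factor satisfying (B2), induction shows that the second track, without its last letter, is a prefix of $z_1z_2\cdots$. This prefix would contain the accepting state, which is impossible. So $\langle x,y\rangle\in V$, and $\mathrm{ed}(L,V)\le2T$.

*Suppose that the machine accepts.* Then for each $t$, some $\mathrm{sh}_t(x,x)$ has a bad factor, where we identify a two-track word with its ladder of one-letter blocks. For $t=T$, let $x$ be ${\vdash}\kappa$ followed by a long prefix of $z_1z_2\cdots$. For $t\ne T$, pad ${\vdash}\kappa\#$ on both sides so that the letter $t$ places from $\vdash$ is not $\#$.

Apply Theorem 4.5 to the grammar $Z\to c_aZr_a\mid\varepsilon$. Every ladder $(x,x)$ is a factor of a ladder in $S_Z$. If the distance were finite, an accepting run would pass through a good pair, say with lag $t$. Every $\mathrm{sh}_t(x,x)$ could then be inserted into this run as part of a loop. It would thus be a factor of the two-track word of an element of $V$, a contradiction. This proves EXPSPACE-hardness.

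### 6.2 Deterministic visibly pushdown targets

We adapt known lower bounds for finite context-free languages and downward closures [11, 16]; see also [5]. Given tiles $\Delta$, horizontal and vertical compatibility relations, a tile $d$ and $n$ in unary, it is NEXPTIME-complete to decide whether the $2^n\times2^n$ square can be tiled with $d$ in the top left corner [10].

Write squares row by row as words of length $N=4^n$. Let $L_1=d\Delta^{N-1}$, and let $L_2\subseteq\Delta^N$ consist of the squares with an incompatible pair of neighbours. Then $L_1\subseteq L_2$ exactly when there is no tiling.

Both languages have nonrecursive grammars of polynomial size. Indeed, for nonterminals $Y,Z$ and $m$ in binary, the set $\bigcup_{i+j=m}Y^iZY^j$ has such a grammar. To obtain it, write $m$ as a sum of logarithmically many numbers whose subset sums cover $[0,m]$, and place each corresponding power of $Y$ on either side of $Z$. A vertical error is a factor in $a\Delta^{2^n-1}b$, with $a,b$ incompatible, at any position. A horizontal error is a factor $ab$ at any position of any row. Both fit this scheme.

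Put the grammars in Chomsky normal form, and take a new letter $e$. Obtain $L_i'$ from the derivation trees for $L_i$ as follows. Enclose each inner node in a call and a return naming its production, and replace each terminal $a$ by an arbitrary word in $a^*e^*$ over internal letters. These languages have deterministic VPAs of polynomial size.

If $L_1\subseteq L_2$, then $\mathrm{ed}(L_1',L_2')=O(N)$, since it suffices to exchange the calls and returns.

Otherwise, take $a_1\cdots a_N\in L_1\setminus L_2$ and replace each $a_i$ by $a_i^ke^k$. A repair with fewer than $k$ edits keeps a letter from each of these $2N$ powers. Then $a_1e\cdots a_Ne$ is a subsequence of a word in $b_1^*e^*\cdots b_N^*e^*$, for some $b_1\cdots b_N\in L_2$. Neighbouring letters differ, so they fall into different starred factors. This forces $a_i=b_i$ for all $i$, a contradiction. As $k$ is arbitrary, the distance is infinite. This completes the proof of Theorem 3.1.

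### 6.3 Deterministic pushdown targets

*Proof of Theorem 3.3.* We reduce from Post's correspondence problem. Given morphisms $g_1,g_2\colon I^*\to\{0,1\}^*$, with $I$ disjoint from $\{0,1\}$, let
$$K_i=\{x\,g_i(x)^{\mathrm{rev}}\mid x\in I^+\},\qquad\Delta=I\cup\{0,1\},\qquad\Theta=\Delta\cup\{\#\}.$$
The instance has a solution exactly when $K_1\cap K_2\neq\emptyset$.

For $i=1,2$, we define a deterministic machine $M_i$ with stack alphabet $\{0,1,X\}$ and no $\varepsilon$-moves. It reads segments $y\#$ with $y\in\Delta^*$, and starts each segment with an empty stack or with $X$ on top. It pushes $g_i(j)$ for each leading letter $j\in I$, and then pops one matching bit for each input bit. At the first deviation from this behaviour, it records an error and waits for $\#$.

On reading $\#$, it knows whether $y\in K_i$: there must have been a letter of $I$ and no error, and no bit may be on top of the stack. If $y\in K_i$, it leaves the stack as it is. Otherwise, it pushes $XX$. Thus a segment with $y\in K_i$ restores the stack, and every other segment raises it by at least two.

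Let $h_i(u)$ be the stack height after reading $u\in\Theta^*$. One letter changes it by at most a constant $m$. With new letters $b,\alpha_0,\alpha_1,\alpha_2,\diamond$, let $L=\Theta^*b^*$ and
$$V=\{\alpha_0ub^n\mid u\in\Theta^*,\ n\ge|u|_\#\}\ \cup\bigcup_{i=1,2}\{\alpha_iu\diamond u'b^n\mid u,u'\in\Theta^*,\ n=h_i(u)\}.$$
A deterministic automaton of the required kind accepts $V$. The first letter selects the case. In case 0, it pushes a symbol for each $\#$, pops one for each $b$, and allows further $b$'s on the empty stack. In the other cases, it simulates $M_i$ on $u$, skips $u'$, and pops one symbol for each $b$.

*Suppose that there is no solution*, and let $ub^n\in L$. If $n\ge|u|_\#$, insert $\alpha_0$. Otherwise, for some $i$, at least half of the complete segments $y\#$ of $u$ have $y\notin K_i$. So $M_i$ reaches height at least $|u|_\#>n$. The shortest prefix $u_1$ of $u$ with $h_i(u_1)\ge n$ satisfies $h_i(u_1)\le n+m$. Insert $\alpha_i$ at the front, $\diamond$ after $u_1$, and at most $m$ letters $b$ at the end. Hence $\mathrm{ed}(L,V)\le m+2$.

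*Suppose that $y\in K_1\cap K_2$.* Let $w'\in V$ be at distance $k$ from $(y\#)^{2n}b^n$. If $w'$ begins with $\alpha_0$, then $2n-k\le|w'|_\#\le|w'|_b\le n+k$, so $k\ge n/2$.

Otherwise, $w'=\alpha_iu\diamond u'b^{n'}$ with $h_i(u)=n'\ge n-k$. At least $2n-1-2k$ occurrences of $\#y\#$ are intact. Each gives a segment $y\#$ that lies in $u'$ or has no net effect on the stack of $M_i$. At most $(2k+1)|y\#|+k$ other letters of $w'$ belong to $\Theta$. Therefore
$$n-k\le m\big((2k+1)|y\#|+k\big).$$
In both cases $k=\Omega(n)$, so $\mathrm{ed}(L,V)=\infty$. ∎

## 7 Constructing Universal Pumps and the Proof of Theorem 4.4

### 7.1 Flat nonterminals

Recall that $u_0=ab$ and that $bua$ is well-matched for all $u\in U$. There are finitely many relations on $Q$. So we can choose $u_1,\dots,u_m\in U$ such that every $bua$ induces the same relation between states as some $bu_ia$. Put
$$u^*=u_0u_1u_0u_2\cdots u_0u_m,\qquad z=(bu_1a)\cdots(bu_ma).$$
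Then $u^*a=az$, so $(u^*)^{|Q|+1}$ has the prefix $az^{|Q|}$. Any run on it contains a loop $p\xrightarrow{z^j}p$ with $j\ge1$. On this loop, the states before and after each $bu_ia$ are equivalent to $p$. By the choice of the $u_i$, the state $p$ is good for $U$. This proves Theorem 4.4(1).

### 7.2 Rising nonterminals

Fix a rising nonterminal $A$, and call a component *bad* if it has no good lag. For a nonempty ladder $\sigma$, let $\sigma^{\mathbb Z}$ be its two-sided infinite repetition. Shifts of $\sigma^{\mathbb Z}$ are defined as for finite ladders.

**Lemma 7.1.** *There is a $\sigma^*\in S_A$ such that, for every $s\in\mathbb Z$ and every bad component $C$, some finite factor of $\mathrm{sh}_s\big((\sigma^*)^{\mathbb Z}\big)$ is outside $F(C)$.*

*Proof.* For each $t\in\mathbb Z$, choose $\eta_t\in S_A$ such that $\mathrm{sh}_t(\eta_t)\notin F(C)$ for all bad $C$. To do so, concatenate one witness for each bad component. It suffices to find $\sigma^*$ such that every shift of $(\sigma^*)^{\mathbb Z}$ contains some $\mathrm{sh}_t(\eta_t)$.

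Let $g$ be the greatest common divisor of the lengths of ladders in $S_A$. These lengths are closed under addition, so they include all large multiples of $g$. Put $\eta=\eta_0\cdots\eta_{g-1}$ and $\lambda=|\eta|$. Choose $\eta'\in S_A$ that has $\eta$ as a prefix and whose length $\lambda'$ is congruent to $g$ modulo $\lambda$. Let $\zeta$ be the concatenation of all $\eta_t$ with $|t|<\lambda\lambda'+g$. Define
$$\sigma^*=\zeta\,\eta^m\,(\eta')^{\lambda},\qquad M=|\sigma^*|=|\zeta|+m\lambda+\lambda\lambda',$$
where $m$ is so large that $M\le2m\lambda$. Write $\Omega=(\sigma^*)^{\mathbb Z}$.

The word $\mathrm{sh}_s(\Omega)$ depends only on $s$ modulo $M$, and $g$ divides $M$. So we may assume that
$$s=d+t,\qquad g\mid d,\qquad|d|\le M/2,\qquad0\le t<g.$$

If $|d|<\lambda\lambda'$, then $\eta_s$ is a factor of $\zeta$. Hence $\mathrm{sh}_s(\Omega)$ contains $\mathrm{sh}_s(\eta_s)$.

Otherwise, $\lambda\lambda'\le|d|\le m\lambda$. Since $g$ divides $d$ and $\lambda'\equiv g\pmod\lambda$, there is a $j$ with $0\le j<\lambda$ and $j\lambda'\equiv|d|\pmod\lambda$. Thus
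$$|d|=i\lambda+j\lambda'\qquad\text{for some }1\le i\le m.$$
Consider the $i$-th last copy of $\eta$ in $\eta^m$, and the prefix $\eta$ of the $(j+1)$-th copy of $\eta'$. They start exactly $|d|$ rungs apart. So $\eta$ occurs in $\Omega$ at some positions $x$ and $x+d$.

The lag $d+t$ pairs the left blocks of the occurrence at $x$ with the right blocks of the occurrence at $x+d$, shifted by $t$. Hence $\mathrm{sh}_s(\Omega)$ contains $\mathrm{sh}_t(\eta)$, which contains $\mathrm{sh}_t(\eta_t)$. ∎

*Proof of Theorem 4.4(2).* Take $\sigma^*$ from Lemma 7.1, and let $M=|\sigma^*|$. Given $K$, put $N=2K+|Q|^2$ and $h=NM$. Write the input of the run as
$$\ell_1\cdots\ell_h\;\beta\;\rho_h\cdots\rho_1,$$
where $(\ell_i,\rho_i)$ is the $i$-th rung of $(\sigma^*)^N$. Put $t=-\mathrm{offset}(\beta)$. For $K\le i\le h-K$, consider the factor
$$f_i=\ell_{i+1}\cdots\ell_h\;\beta\;\rho_h\cdots\rho_{i+t+1}.$$
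Its offset is $(h-i)-t-(h-i-t)=0$. Its dip is also zero. Indeed, at least $K$ left blocks precede $\beta$, we have $\mathrm{dip}(\beta)\le K$, and each right block reaches its minimal offset at its end. So $f_i$ is well-matched.

Let $(p_i,q_i)$ be the states at the two ends of $f_i$. Since $f_i=\ell_{i+1}f_{i+1}\rho_{i+t+1}$, these pairs form a path in the rung graph, with edge labels $(\ell_{i+1},\rho_{i+1+t})$.

Two of the indices $KM,(K+1)M,\dots,(K+|Q|^2)M$ carry the same pair. Between them lies a cycle whose label is a period of $\mathrm{sh}_t\big((\sigma^*)^{\mathbb Z}\big)$. If $C$ is the component of this cycle, then all finite factors of that infinite word lie in $F(C)$. By Lemma 7.1, $C$ has a good lag. The factor $f_i$ at the repeated pair is therefore as required. ∎

## A Results from Section 3

*Proof of Lemma 3.4.* Erasing $\langle$ and $\rangle$ does not increase the edit distance, which gives the first inequality. One edit changes each of dip and pend by at most 2, which gives the second.

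The new automaton reads $\langle$ only at the start, and pushes a special symbol for it. When a return of $\Sigma$ pops this symbol, it simulates a move on the empty stack. It reads $\rangle$ only at the end, popping ordinary symbols. By marking the bottom symbol, it knows when its own stack is empty, and it reads no return in that situation. It accepts if its stack is empty and the last simulated state is final. ∎

## B Results from Section 4

*Proof of Lemma 4.1.* The words $u\diamond v$, for pumps $(u,v)$ of a nonterminal, form a context-free language. After renaming the letters of $v$, Parikh's theorem decides tameness.

Suppose that a pump has $\mathrm{offset}(uv)\ne0$ or $\mathrm{offset}(u)<0$. Iterating it gives a family whose absolute offset or dip grows linearly. So its distance from well-matched words also grows linearly.

Let $\mathcal G$ be tame. Deleting a pump from a derivation tree preserves the offset, so the offsets of derived words are bounded. Now consider a prefix of a derived word, and the path to its last letter. Deleting a pump on this path does not increase the offset of the prefix. When no such pump is left, the path has bounded length. The prefix is then a product of boundedly many letters and words derived from nonterminals. Its offset is therefore bounded from below. ∎

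*Proof of Lemma 4.6.* A finite transducer can read a word of $L'$ and guess an alignment with some word $z_0y_1^{n_1}z_1\cdots y_m^{n_m}z_m$. Let it output a letter $t_i$ for each copy of $y_i$, and a letter $e$ for each edit. The image of $L'$ is effectively context-free, so its Parikh image is effectively semilinear. Setting $n_1=\dots=n_m=n$ and minimizing the number of $e$'s gives a Presburger definition.

An unbounded Presburger-definable function $\mathbb N\to\mathbb N$ is linear, with positive slope, on some arithmetic progression. Our function changes by at most $|y_1\cdots y_m|$ from $n$ to $n+1$, so it is $\Omega(n)$. ∎

*Proof of Lemma 4.7.* Okhotin and Salomaa [13] show that, for a visibly pushdown language $V$, the set $I(V)$ of words within one insertion or deletion of $V$ is effectively visibly pushdown.

Substitutions follow from this. Take a new internal letter $\diamond$ and a dotted copy $\dot\Sigma$ of $\Sigma$, and start with $V_1=\{x\diamond\dot a\,y\mid xay\in V\}$. Put
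$$V_2=I(V_1)\cap\Sigma^*\diamond\Sigma^*,\qquad V_3=I(V_2)\cap\Sigma^*\diamond\dot\Sigma\,\Sigma^*.$$
Removing the marker and the dot from $V_3$ gives the words obtained from $V$ by substituting one letter. By iteration, we obtain a VPA $\mathcal N$ for the words within distance $k$ of $V$. It remains to test $L\subseteq L(\mathcal N)$. This is decidable if $L$ is given by a VPA.

Let $L$ be given by a tame grammar. The *effect* of a word $w$ consists of its dip, its offset, and the relation between configurations of $\mathcal N$ that $w$ induces from stacks of height at most $\mathrm{dip}(w)$. On a higher stack, $w$ inspects only the top $\mathrm{dip}(w)$ symbols. So the effect determines the action of $w$ on all configurations, and the effect of a concatenation is computable from those of its factors.

By Lemma 4.1, the words derived from nonterminals have finitely many effects. We compute them as a least fixed point. Finally, we check that every effect of the start symbol leads from an initial configuration to a final state. ∎
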